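\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\st}{{\star}}
\begin{document}
\title{Can the Cosmic Quaternionic Field Both Accelerate and Homogenize
the Universe?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that open Friedmann universes with compact slices, geodesic dust
and an arbitrary decaying vacuum energy are nonlinearly stable, and we
determine exactly when they erase their inhomogeneities. For the law
$\lambda=1/t^2$ of the cosmic quaternionic field, an open set of data
without symmetry accelerates for ever, approaches the critical density and
homogenizes. No other coefficient in this law does all three.
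\end{abstract}

\section{Introduction}

Supernova distances indicate that the cosmic expansion is speeding up
\cite{Riess,Perl}, and that the energy responsible has a density comparable
to that of matter. A cosmological term decaying like $t^{-2}$ could keep
the two comparable at all times. Majern\'{\i}k \cite{Maj} obtained the term
$\lambda=1/t^2$, with no adjustable coefficient, from a ``cosmic
quaternionic field'' $\Phi$. He argued that a flat homogeneous universe
containing dust and this field expands as $R\propto t^2$, with
$\Omega_M=1/3$.

Such a proposal has to face five problems.\\
(i) {\it The acceleration problem.} With $\lambda=\beta/t^2$, a flat power
law $R\propto t^n$ requires $3n^2-2n=\beta$ \cite{OC,CMV}. Thus $\beta=1$
gives $n=1$, and the expansion claimed in \cite{Maj} needs $\beta=8$.\\
(ii) {\it The flatness problem.} Flatness is assumed in \cite{Maj}. It
should come out of the dynamics.\\
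(iii) {\it The fine-tuning problem.} The constant ratio of matter to vacuum
should be reached from an open set of initial data, inhomogeneous ones
included.\\
(iv) {\it The caustic problem.} The field $\Phi$ is a function of the proper
time of a geodesic flow. The theory breaks down if this flow focuses.\\
(v) {\it The homogeneity problem.} Accelerated expansion usually freezes
inhomogeneities of the rescaled metric instead of removing them.

In covariant form the model is known as dust of dark energy \cite{LSV},
as a vacuum interacting with geodesic dark matter \cite{WDW}, or as mimetic
gravity with a potential \cite{CMV}. Its homogeneous solutions and linear
perturbations are studied in these papers and in \cite{Dutta}. The closest
nonlinear results concern other systems. Stability without symmetry is known
for dust with constant $\lambda>0$ \cite{HS,Fr17}, for power-law inflation
driven by a scalar field \cite{Rin}, and for compact hyperbolic slices with
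$\lambda=0$, in vacuum \cite{AM} and with dust \cite{FOW}. In the dust
results matter becomes negligible at late times. Bernhardt, Fajman and Wyatt
\cite{BFW} recently proved that decelerating universes dominated by a
polytropic fluid homogenize, and contrasted this with the freezing seen under
acceleration. That negative curvature can produce eternal acceleration
without a horizon is known for homogeneous scalar-field models
\cite{AH,ATW}.

Below we put the $\Phi$-field in covariant form and describe its open
homogeneous solutions. We then prove that these are nonlinearly stable for
{\it every} decaying vacuum law, with a stability radius that does not
depend on the law (Theorem~\ref{T1}). No acceleration is needed, and matter
need not become negligible. Next we show that all small inhomogeneities
are erased if and only if $\int^\infty dt/(R\dot R)=\infty$
(Theorem~\ref{T2}). Finally we show that negative curvature resolves
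(i)--(v) with the original coefficient $\beta=1$ (Theorem~\ref{T3}).

\section{The quaternionic field in an inhomogeneous universe}

We put $c=1$ and write $\rho$ for $8\pi G$ times the density of the dust.
In \cite{Maj} the field has no spatial gradient in the rest frame of its
source, obeys $\dot\Phi=-\sqrt G\,\Phi^2$ there, and produces the term
$\lambda=G\Phi^2$. We take this to be the rest frame of the dust, whose
unit covelocity is $u$. With a constant $\beta>0$, equal to $1$ in
\cite{Maj}, the covariant field equation is
\[
d\Phi=\sqrt{G/\beta}\;\Phi^2u .
\]
Hence $t=\sqrt{\beta/G}/\Phi$ satisfies $u=-dt$, and $\lambda=\beta/t^2$.
The dust is therefore geodesic and irrotational. We allow any smooth
function $\lambda(t)$ and study
\begin{equation}\label{E}
\mathrm{Ein}(g)+\lambda(t)\,g=\rho\,dt\otimes dt,\qquad g^{-1}(dt,dt)=-1 .
\end{equation}
In comoving coordinates $g=-dt^2+h(t)$, where $h$ is a metric on a closed,
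connected, oriented three-manifold $M$. Let $k=\frac12h^{-1}\dot h$ and
$\theta=\tr k$. Then (\ref{E}) is equivalent to
\begin{gather}
\dv k=d\theta,\qquad \rho+\lambda=\tfrac12(\Scal_h+\theta^2-|k|^2),
\label{con}\\
\dot k+\theta k+\Ric_h=(\lambda+\tfrac12\rho)I,\qquad
\dot\rho+\theta\rho=-\dot\lambda .\label{ev}
\end{gather}
Data are given on a level set $t=t_0$ of $\Phi$. They consist of $(h,k)$
subject to the first constraint, and the second constraint defines $\rho$.
If $\dot\lambda\le0$, an initially nonnegative density stays nonnegative.

We need local existence for this system. We adapt the symmetric hyperbolic
form of the vacuum equations in Ashtekar's variables \cite{ILR}.
Let $\vartheta=(\vartheta^a)$ be a global orthonormal coframe, with Hodge
star $\st$. For $\mathbb R^3$-valued forms put
$(\xi\times\chi)^a=\epsilon^{abc}\xi^b\wedge\chi^c$. A metric connection
is an $\mathbb R^3$-valued one-form $\omega$. It has a covariant derivative
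$\nabla$, an exterior derivative $D=d+\omega\times{}$, and torsion
$T=D\vartheta$. For matrices define
\begin{gather*}
(\curl Y)^{ab}=\epsilon^{bcd}\nabla_cY^{ad},\qquad
(\dv Y)^a=\nabla_bY^{ab},\\
[Y]^c=\epsilon^{cab}Y^{ab},\qquad
(X\times Y)^{ab}=\epsilon^{acd}\epsilon^{bef}X^{ce}Y^{df}.
\end{gather*}
Contraction of the $\epsilon$-symbols gives
\begin{equation}\label{id}
\begin{gathered}
X\vartheta\times Y\vartheta=(X\times Y)\st\vartheta,\qquad
D(Y\vartheta)=(\curl Y)\st\vartheta+YT,\\
X\times I=(\tr X)I-X^{\top},\qquad \tr(X\times Y)=\tr X\tr Y-\tr XY,\\
\tr\curl Y=-\dv[Y],\qquad [\curl Y]=\nabla\tr Y-\dv Y+\curl[Y].
\end{gathered}
\end{equation}
If $T=0$, then $d\omega+\frac12\omega\times\omega=\mathcal G\st\vartheta$,
where $\mathcal G$ is the Einstein tensor of $h$.

Put $A=\omega+\ii k\vartheta$ and $F=dA+\frac12A\times A=\Psi\st\vartheta$,
and consider the system
\begin{equation}\label{red}
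\dot\vartheta=\mathrm{Im}\,A,\qquad
\dot A=-\ii(\st F+\tfrac12\rho\vartheta),\qquad
\dot\rho=-\theta\rho-\dot\lambda .
\end{equation}
Spatial derivatives occur only in $\ii\st dA$. In local coordinates,
multiplication by $\sqrt{\det h}\,h^{jl}$ gives this term the Hermitian
coefficients $\ii\epsilon^{jpl}\partial_p$. So (\ref{red}) is symmetric
hyperbolic, and smooth data have a unique smooth solution for a short time
\cite[Ch.~16]{Tay}.

Suppose that $T=0$ and $[k]=0$. Then
\[
\Psi=\mathcal G-\tfrac12k\times k+\ii\curl k,\qquad
\tfrac12k\times k=k^2-\theta k+\tfrac12(\theta^2-|k|^2)I .
\]
By (\ref{id}), the constraints (\ref{con}) say that $[\Psi]=0$ and
$\mathcal C:=\tr\Psi+\rho+\lambda=0$. When they hold, the imaginary part of
the equation for $A$ is the first equation of (\ref{ev}). The real part is
$\dot\omega=(\curl k)\vartheta$, which is equivalent to $\dot T=0$. Thus
every solution of (\ref{con}), (\ref{ev}) solves (\ref{red}) in the coframe
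transported by $\dot\vartheta=k\vartheta$.

Conversely, we must show that (\ref{red}) preserves the vanishing of
$U=(T,[k],[\Psi],\mathcal C)$. Write $\equiv$ for equality up to terms
linear in the undifferentiated $U$, with smooth coefficients. Let
$N=\mathrm{Im}\,\Psi$ and $Y=\Psi+\frac12\rho I$. From (\ref{red}),
\[
\dot T=(N-N^\top+(\tr N)I)\st\vartheta\equiv0,\qquad
[\dot k]=-[k^2+\mathrm{Re}\,\Psi]\equiv0 .
\]
The identities $\dot F=d\dot A+A\times\dot A$ and $dF+A\times F=0$, together
with $\partial_t\st\vartheta=(k\times I)\st\vartheta$, give
\[
\dot\Psi\equiv-\ii\curl Y+k\times Y-\Psi(\theta I-k),\qquad
\dv\Psi\equiv-\ii[k\Psi].
\]
The trace of the first relation is
$\tr\dot\Psi\equiv\ii\dv[\Psi]+\theta\rho$. In its antisymmetric part we
use $\nabla\tr Y-\dv Y=\nabla\mathcal C-\dv\Psi$, as well as
$[k\times Y]\equiv0$ and $[k\Psi+\Psi k]\equiv0$. The result is
\[
\dot{\mathcal C}\equiv\ii\dv[\Psi],\qquad
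[\dot\Psi]\equiv-\ii\nabla\mathcal C-\ii\curl[\Psi].
\]
So $U$ obeys a linear homogeneous symmetric hyperbolic system, and it
vanishes if it does so initially. This proves local existence and uniqueness
for (\ref{con}), (\ref{ev}).

\section{The open universe with a time-dependent cosmological term}

From now on $M$ carries a metric $\bar\gamma$ of constant curvature $-1$.
For $h=R(t)^2\bar\gamma$ the equations reduce to
\begin{equation}\label{F}
\bar\rho+\lambda=3(\dot R^2-1)/R^2,\qquad 2R\ddot R+\dot R^2-1=\lambda R^2 .
\end{equation}
We call a solution on $[t_0,\infty)$ {\it admissible} if $\dot R>0$,
$\lambda\ge0$ and $\bar\rho\ge0$. If $\lambda$ is nonnegative and
nonincreasing, every solution with $\dot R(t_0)>0$ and $\bar\rho(t_0)\ge0$
is admissible. Indeed, $R^3\bar\rho$ is nondecreasing, so $\dot R\ge1$.
Moreover $H=\dot R/R$ obeys $\dot H=-\bar\rho/2-R^{-2}<0$, so the solution
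is global.

Put $w=\dot R$ and $q=-R\ddot R/\dot R^2$. The density parameters are
\begin{equation}\label{Om}
\Omega_M=\frac{\bar\rho}{3H^2}=\tfrac23(1-w^{-2}+q),\qquad
\Omega_\Lambda=\frac{\lambda}{3H^2}=\tfrac13(1-w^{-2}-2q).
\end{equation}
Every admissible solution therefore satisfies
\begin{equation}\label{wq}
w\ge1,\qquad -1+w^{-2}\le q\le\tfrac12 .
\end{equation}
We use the conformal time $\eta$, with $d\eta=dt/R$, and denote
$\partial_\eta$ by a prime. Then $w'=R\ddot R=-qw^2$. The decay of
inhomogeneities will be measured by the clock
\begin{equation}\label{mu}
\mu(t)=\int_{t_0}^t\frac{dt}{R\dot R}=\int\frac{d\eta}{w}
=\int\frac{d\ln R}{w^2},\qquad \mu_\infty=\lim_{t\to\infty}\mu(t).
\end{equation}
Since $|d\ln w/d\ln R|=|q|\le1$, finiteness of $\mu_\infty$ forces
$w\to\infty$.

Now let $\lambda=\beta/t^2$, with $\beta\ge0$ and $t_0>0$. Put $s=\ln t$,
$x=R/t$ and $v=x^{3/2}$. Then (\ref{F}) becomes
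\begin{equation}\label{v}
v_{ss}+2v_s=\tfrac34v^{-1/3}+\tfrac34(\beta-1)v .
\end{equation}
Because $\dot R\ge1$, the function $v$ is bounded away from zero. There are
three cases.

(a) $\beta<1$. The function
$\frac12v_s^2+\frac38(1-\beta)v^2-\frac98v^{2/3}$ has derivative $-2v_s^2$.
By LaSalle's principle, $(v,v_s)$ tends to the only equilibrium, where
$x^2=1/(1-\beta)$. Hence $\Omega_M\to2\beta/3$, $\Omega_\Lambda\to\beta/3$,
$q\to0$ and $\mu\sim(1-\beta)\ln t$.

(b) $\beta>1$. Let $r_\pm=-1\pm\frac12\sqrt{1+3\beta}$ and
$\zeta=v_s-r_-v$. We have $\zeta>0$, because
$v_s/v=\frac32(tH-1)>-\frac32>r_-$. Also
$\zeta_s=r_+\zeta+\frac34v^{-1/3}$, so $e^{-r_+s}\zeta$ increases to a
finite limit. It follows that $R\sim\mathrm{const}\cdot t^n$ and $tH\to n$,
where $n=\frac13(1+\sqrt{1+3\beta})>1$. Hence $\Omega_M\to2/(3n)$,
$\Omega_\Lambda\to1-2/(3n)$, $q\to1/n-1$ and $\mu_\infty<\infty$.

(c) $\beta=1$. By (\ref{v}), $v_s$ is bounded, and $\zeta=v+v_s/2$ obeys
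$\zeta_s=\frac38v^{-1/3}$. If $\zeta$ were bounded, $v$ would be bounded and
$\zeta_s$ would have a positive lower bound. So $\zeta\to\infty$ and
$v/\zeta\to1$. Then $(\zeta^{4/3})_s=\frac12(\zeta/v)^{1/3}$ gives
$v^{4/3}\sim s/2$. Solving (\ref{v}) as a linear equation for $v_s$ gives
$v_s\sim\frac38v^{-1/3}$, so that $\zeta/v=1+O(1/s)$. Therefore
\[
x^2=\tfrac12s+O(\ln s),\qquad xx_s\to\tfrac14,\qquad
w^2-x^2=2xx_s+x_s^2\to\tfrac12 .
\]
Since $2R\ddot R=1+x^2-w^2$, we obtain
\begin{equation}\label{crit}
\begin{gathered}
R\sim t\sqrt{\tfrac12\ln t},\qquad w^2\sim\tfrac12\ln t,\qquad
R\ddot R\to\tfrac14,\\
q\sim-\frac1{2\ln t},\qquad \mu=2\ln\ln t+O(1).
\end{gathered}
\end{equation}
The acceleration is due to the curvature. For flat slices the right-hand
side of (\ref{v}) vanishes at $\beta=1$, and $\dot R$ stays bounded.

\section{The equations governing the inhomogeneities}

Fix an admissible solution and write a general solution as
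\[
h=R^2\gamma,\qquad k=R^{-1}(wI+K),\qquad \Theta=\tr K .
\]
All derivatives and norms now refer to $\gamma$. Tensors are represented by
their components in the coframe $\sigma=\vartheta/R$, which obeys
$\sigma'=K\sigma$. The symbol $*$ denotes linear combinations of
contractions with universal constant coefficients. As in \cite{Fr98}, we
evolve curvature variables in this comoving frame. Define
\[
Z=\Ric_\gamma-\tfrac14\Scal_\gamma I+\tfrac12I,\qquad z=\tr Z,\qquad
B=\curl K .
\]
Then $\Scal_\gamma=4z-6$ and $\mathcal G_\gamma=I+Z-zI$. The Riemann tensor
is that of constant curvature $-1$ plus a term linear in $Z$. By the first
constraint, $B$ is symmetric and trace-free. The connection obeys
$\omega'=B\sigma$.

We eliminate $\rho$ from the first equation of (\ref{ev}) by means of
(\ref{con}), and subtract (\ref{F}). The function $\lambda$ drops out, and
\begin{equation}\label{K}
K'+K^2=-2wK-P,\qquad P:=Z+\Theta K-K^2-\tfrac14(\Theta^2-|K|^2)I .
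\end{equation}
Differentiating $d\omega+\frac12\omega\times\omega=\mathcal G_\gamma\st\sigma$
and $D(K\sigma)=B\st\sigma$ in time gives
\begin{align*}
\mathcal G_\gamma'+\mathcal G_\gamma(\Theta I-K)&=\curl B,\\
B'+B(\Theta I-K)&=\curl(K'+K^2)+B\times K .
\end{align*}
Now $Z=\mathcal G_\gamma+\frac12(1-\tr\mathcal G_\gamma)I$, and
$\tr\curl B=0$. Hence
\begin{equation}\label{Z}
Z'=\curl B+K+K*Z .
\end{equation}
Altogether,
\begin{equation}\label{sys}
\begin{aligned}
K'&=-2wK-P+K*K,\\
B'&=-2wB-\curl P+K*B,\\
P'&=\curl B+K+K*P+w\,K*K+K*K*K .
\end{aligned}
\end{equation}
The linear term $K$ in the last line comes from the negative curvature. It
supplies a restoring force for all modes, including the curl-free ones that
carry the density perturbations. The background enters only through $w$.

We shall use two commutation rules. Since $\omega'=B\sigma$ and $B$ is
linear in $\nabla K$, any tensor $W$ satisfies
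\begin{equation}\label{ct}
(\nabla^jW)'=\nabla^j(W')+\sum_{l=0}^j\nabla^lK*\nabla^{j-l}W .
\end{equation}
For a two-tensor $W$ and $j\ge1$, the Ricci identity gives
\begin{equation}\label{cc}
\nabla^j\curl W=\curl\nabla^jW+I*\nabla^{j-1}W
+\sum_{l=0}^{j-1}\nabla^lZ*\nabla^{j-1-l}W .
\end{equation}
Here curl acts on the last index, and it is formally self-adjoint.

\section{The damping of the inhomogeneities}

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the $L^2(\gamma)$ norm
and product, and let $\|W\|_m^2=\sum_{j\le m}\|\nabla^jW\|^2$. Put
\begin{align*}
y_j^2&=\|\nabla^jK\|^2+\|\nabla^jB\|^2, & p_j&=\|\nabla^jP\|, &
d_j&=wy_j^2+w^{-1}p_j^2,\\
X_m^2&=\sum_{j\le m}(y_j^2+p_j^2), & D_m&=\sum_{j\le m}d_j .
\end{align*}
Since $w\ge1$, we have $X_m^2\le wD_m$. We take smooth data with
\begin{equation}\label{data}
\dv_{\gamma_0}K_0=d\tr K_0,\qquad
\|\gamma_0-\bar\gamma\|_{H^4(\bar\gamma)}+\|K_0\|_{H^3(\bar\gamma)}
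\le\varepsilon ,
\end{equation}
so that $X_2(t_0)\le C\varepsilon$. For example, $K_0=0$ is allowed with
every metric $\gamma_0$ near $\bar\gamma$. We work on a time interval on
which
\begin{equation}\label{boot}
\tfrac12\bar\gamma\le\gamma\le2\bar\gamma,\qquad X_2\le\varepsilon_1\le1 .
\end{equation}
In this section constants depend only on $(M,\bar\gamma)$ and on the order
$m\ge2$.

Under (\ref{boot}), the scalar embeddings $W^{1,2}\subset L^6$ and
$W^{1,6}\subset L^\infty$ hold with uniform constants. With Kato's
inequality they give $\sup|W|\le C\|W\|_2$. Hamilton's inequalities
\cite[\S12]{Ham} state that
\begin{equation}\label{int}
\|\nabla^jW\|_{L^{2m/j}}\le C\sup|W|^{1-\frac jm}\|\nabla^mW\|^{\frac jm},
\qquad
\|\nabla^jW\|\le C\|W\|^{1-\frac jm}\|\nabla^mW\|^{\frac jm},
\end{equation}
with constants independent of the metric. By H\"older's inequality, for
$j+l\le m$,
\begin{equation}\label{prod}
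\|\nabla^jW_1*\nabla^lW_2\|\le C(\|W_1\|_2\|W_2\|_m+\|W_1\|_m\|W_2\|_2).
\end{equation}
In particular $\|Z\|_m\le CX_m$.

The friction in (\ref{sys}) does not act on $P$. We therefore add a cross
term to the energy, a device taken from \cite{CBM,AM}, and give it the
weight $1/w$:
\[
e_j=y_j^2+p_j^2+\frac\kappa w\langle\nabla^jK,\nabla^jP\rangle .
\]
Here $\kappa\in(0,2]$ is a constant. We use $(1/w)'=q$ and $\curl K=B$, and
integrate the curls by parts. Then (\ref{sys})--(\ref{cc}) give
\begin{equation}\label{ej}
e_j'=-4wy_j^2+\kappa\Big((q-2)\langle\nabla^jK,\nabla^jP\rangle
-\frac{p_j^2}{w}+\frac{y_j^2}{w}\Big)+L_j+N_j .
\end{equation}
The term $L_j$ comes from $I*\nabla^{j-1}W$ in (\ref{cc}). Thus $L_0=0$, and
\[
|L_j|\le C(p_jy_{j-1}+y_jp_{j-1}+y_jy_{j-1})\le C\sqrt{d_jd_{j-1}} .
\]
The term $N_j$ collects everything of degree three or more. We claim that
\begin{equation}\label{N}
|N_j|\le CX_m\sqrt{D_2D_m}\quad(j\le m),\qquad |N_0|\le CX_2D_0 .
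\end{equation}

To see this, let $V$ stand for $K$ or $B$, and $W$ for $K$, $B$ or $P$. By
the definition of $D_m$,
\[
\|V\|_l\|W\|_m\le\sqrt{D_lD_m},\qquad w\|K\|_l\|K\|_m\le\sqrt{D_lD_m}.
\]
So by (\ref{prod}) and (\ref{boot}), the expressions $V*W$, $wK*K$ and
$V*K*K$, with at most $m$ derivatives distributed over their factors, have
$L^2$ norm at most $C\sqrt{D_2D_m}$. These expressions include the nonlinear
terms of (\ref{sys}), the commutators (\ref{ct}), the term $\Theta W$ from
the volume form, and the terms $Z*V$ in (\ref{cc}). Each is paired with a
factor of norm at most $CX_m$. The only remaining term arises from
(\ref{cc}) with $W=P$. It is paired with $\nabla^jB$, and is bounded by
\[
C\|B\|_mX_2X_m\le C\sqrt{D_m/w}\,\sqrt{wD_2}\;X_m .
\]
This proves the first bound in (\ref{N}). For $j=0$ there are no
commutators. The second bound follows by keeping one factor $V$ and one
other factor in $L^2$ and taking the rest in $L^\infty$. In the term with
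$wK*K$ we keep both factors $K$ in $L^2$.

Choose $\kappa=\frac12$. Then $e_j$ lies between $\frac34$ and $\frac54$
times $y_j^2+p_j^2$. By (\ref{wq}) we have $|q-2|\le3$ and $w^{-1}\le w$.
Also $\frac32y_jp_j\le\frac94wy_j^2+\frac14w^{-1}p_j^2$. Therefore
\[
e_j'\le-\tfrac14d_j+L_j+N_j .
\]
Let $E_m=\sum_{j\le m}\delta_m^je_j$, which is comparable to $X_m^2$. If the
constant $\delta_m\in(0,1)$ is small enough, the terms $L_j$ are absorbed,
and
\begin{equation}\label{Em}
E_m'\le-c_mD_m+C_mX_m\sqrt{D_2D_m}.
\end{equation}
Fix $\varepsilon_1$ so that $C_2\varepsilon_1\le c_2/2$. Then (\ref{Em}) with
$m=2$ gives $\int D_2\,d\eta\le CX_2(t_0)^2\le C$. For every $m\ge2$, Young's
inequality turns (\ref{Em}) into
$E_m'\le-\frac12c_mD_m+C_mD_2E_m$. Put $\nu_m=c_m/16$. Since $\mu'=1/w$ and
$E_m\le2wD_m$,
\[
(e^{2\nu_m\mu}E_m)'+\tfrac14c_me^{2\nu_m\mu}D_m\le C_mD_2\,e^{2\nu_m\mu}E_m .
\]
Gronwall's lemma now gives
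\begin{equation}\label{dec}
e^{2\nu_m\mu}X_m^2+\int e^{2\nu_m\mu}D_m\,d\eta\le C_mX_m(t_0)^2 .
\end{equation}
Since $\|K\|_m\le\sqrt{D_m/w}$, it follows that
\begin{equation}\label{L1}
\int\|K\|_m\,d\eta\le\Big(\int e^{2\nu_m\mu}D_m\,d\eta\Big)^{\frac12}
\Big(\int_0^\infty e^{-2\nu_m\mu}d\mu\Big)^{\frac12}\le C_mX_m(t_0).
\end{equation}
This holds whether $\mu_\infty$ is finite or not, and it is the reason why
no condition on the expansion rate appears.

With $m=2$, these bounds give $X_2\le C\varepsilon$ and
$e^{-C\varepsilon}\gamma_0\le\gamma\le e^{C\varepsilon}\gamma_0$. For small
$\varepsilon$ this improves (\ref{boot}), which therefore holds on the whole
interval of existence. A family of metrics on a closed manifold converges in
$C^\infty$ to a smooth metric if $\int\sup|\nabla^j\gamma'|\,d\eta<\infty$
for every $j$ \cite[App.~A]{Bre}. By (\ref{L1}) this applies to $\gamma$ at
the end of the interval. If that end were at a finite $t$, then $w$ would be
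bounded, and $K$ would also converge smoothly by (\ref{K}) and (\ref{dec}).
The local theorem of Section~2 would then extend the solution. So the
solution is global.

Along a causal geodesic, the spatial part $\xi$ of the tangent satisfies
$\frac{d}{dt}|\xi|_h^2=-2h(k\xi,\xi)$. Hence
$(|\xi|_h^2)'\le2\sup|K|\,|\xi|_h^2$, and $|\xi|_h$ is bounded by
(\ref{L1}). The derivative of $t$ with respect to the affine parameter is
then bounded, so that parameter runs to infinity. We have proved:

\begin{theorem}\label{T1}
For each closed oriented hyperbolic three-manifold $(M,\bar\gamma)$ there is
an $\varepsilon>0$ with the following property. Take any smooth
$\lambda(t)\ge0$, any admissible solution $R$, and any smooth data
satisfying (\ref{data}). Then (\ref{E}) has a unique smooth solution
$g=-dt^2+R^2\gamma$ on $[t_0,\infty)\times M$. In particular, no caustic
forms. The solution is future causally geodesically complete and satisfies
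(\ref{dec}), and $\gamma$ converges in $C^\infty$ to a metric
$\gamma_\infty$. The number $\varepsilon$ is independent of $\lambda$, $R$
and $t_0$.
\end{theorem}

\section{The mechanism of homogenization}

We first consider what comoving observers measure in the solutions of
Theorem~\ref{T1}. Constants may now depend on the solution. By (\ref{K}),
\begin{equation}\label{wK}
\frac{d(wK)}{d\ln R}=-(2+q)\,wK-P-K^2,\qquad 2+q\ge1 .
\end{equation}
Together with (\ref{dec}), this shows that $\Xi:=\sup_M(w|K|+|Z|)$ is
bounded, and that $\Xi\to0$ if $\mu_\infty=\infty$. If $\mu_\infty<\infty$,
then $w\to\infty$. In both cases $\Xi/w^2\to0$.

From (\ref{con}) and (\ref{K}),
\begin{equation}\label{obs}
\begin{gathered}
\theta=3H\Big(1+\frac{\Theta}{3w}\Big),\qquad
R^2(\rho-\bar\rho)=2z+2w\Theta+\tfrac12(\Theta^2-|K|^2),\\
R^2(\dot k+k^2)=R\ddot R\,I-wK-P .
\end{gathered}
\end{equation}
The matrix $\dot k+k^2$ maps the separation of two neighbouring dust
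particles to their relative acceleration. The local parameters are
\[
\Omega_M^{\rm loc}=3\rho/\theta^2,\qquad
\Omega_\Lambda^{\rm loc}=3\lambda/\theta^2,\qquad
q^{\rm loc}=-1-3\dot\theta/\theta^2 .
\]
By (\ref{obs}) they differ from $\Omega_M$, $\Omega_\Lambda$ and $q$ by
$O(\Xi/w^2)$.

The limit metric is a more delicate matter. If $\mu_\infty=\infty$, then
$Z\to0$, so $\gamma_\infty$ has constant curvature $-1$. By Mostow's
rigidity theorem it is isometric to $\bar\gamma$.

Suppose instead that $\mu_\infty<\infty$, and take $K_0=0$. The traces of
(\ref{Z}) and (\ref{K}) contain no spatial derivatives:
\[
z'=\Theta+O(D_2),\qquad \Theta'=-2w\Theta-z+O(D_2),
\]
with constants depending only on $(M,\bar\gamma)$. Let $\phi$ solve
$\phi''+2w\phi'+\phi=0$, with $\phi=1$ and $\phi'=0$ at $t_0$. The linear
part of this system does not increase $z^2+\Theta^2$. Hence, at every point
and time,
\begin{equation}\label{lin}
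|z-\phi z_0|\le C\int D_2\,d\eta\le CX_2(t_0)^2 .
\end{equation}
The function $r=-w\phi'/\phi$ starts at zero and obeys
\[
\frac{dr}{d\ln R}=1-(2+q)r+\frac{r^2}{w^2}.
\]
The right-hand side is positive at $r=0$, and by (\ref{wq}) it is
nonpositive at $r=1$. So $0\le r\le1$, and $\phi=\exp(-\int r\,d\mu)$
decreases to a limit $\phi_\infty\ge e^{-\mu_\infty}>0$.

Now take $\gamma_0=(1+\alpha f)\bar\gamma$, where $\alpha$ is small and $f$
is a nonconstant eigenfunction, $-\Delta_{\bar\gamma}f=\ell f$. Then
$z_0=\frac12\alpha(3+\ell)f+O(\alpha^2)$ and $X_2(t_0)=O(\alpha)$. By
(\ref{lin}),
\[
\Scal_{\gamma_\infty}=-6+2\alpha(3+\ell)\phi_\infty f+O(\alpha^2),
\]
which is not constant for small $\alpha\neq0$. We have proved:

\begin{theorem}\label{T2}
In Theorem~\ref{T1}, the local density and deceleration parameters differ
from those of the background by $O(\Xi/w^2)$, which tends to zero. If
$\int^\infty dt/(R\dot R)=\infty$, then $\gamma_\infty$ is always isometric
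to $\bar\gamma$. If the integral converges, there are data arbitrarily close
to the background in $C^\infty$ for which $\gamma_\infty$ has nonconstant
scalar curvature.
\end{theorem}

The dividing line is not the onset of acceleration, as (\ref{crit}) shows.
Nor is it the presence of an event horizon. The law $w=(\ln R)^{3/4}$
satisfies (\ref{Om}) with positive densities for large $R$, and so it is
admissible for a suitable $\lambda$. It has infinite conformal time, yet
$\mu_\infty<\infty$.

\section{The quaternionic field as a candidate for the dark energy}

We return to $\lambda=1/t^2$. By (\ref{crit}) we have $\mu_\infty=\infty$,
so $\Xi\to0$. It remains to find the rate. Use (\ref{ej}) with $j=0$ and
$\kappa=2$, at times so late that $w\ge2$. Then $e_0$ is comparable to
$y_0^2+p_0^2$. Since $q=O(w^{-2})$,
\[
e_0'=-\mathcal D+O\big((w^{-2}+X_2)D_0\big),\qquad
\mathcal D=\frac{\|2wK+P\|^2+\|P\|^2}{w}+4w\|B\|^2 .
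\]
Here $D_0\le C\mathcal D$, and
$e_0\le p_0^2+CD_0/w\le(1+Cw^{-2})\,w\mathcal D$. Thus, at late times,
\[
\frac{de_0}{d\mu}\le-\big(1-C(w^{-2}+X_2)\big)e_0 .
\]
Both $w^{-2}\le Ce^{-\mu/2}$ and $X_2$ are integrable in $\mu$. Hence
$e_0\le Ce^{-\mu}\le C(\ln t)^{-2}$. We interpolate with the bounded higher
norms by (\ref{int}), and then use (\ref{wK}). This gives
$\Xi=O((\ln t)^{-1+\delta})$ for every $\delta>0$. Combining this with
(\ref{Om}), (\ref{crit}) and (\ref{obs}), and with $R^2\bar\rho\sim\ln t$,
we obtain the following result. Its last sentence follows from cases (a) and
(b) of Section~3 and Theorem~\ref{T2}.

\begin{theorem}\label{T3}
Let $\lambda=1/t^2$. Every solution in Theorem~\ref{T1} satisfies, uniformly
on $M$ as $t\to\infty$,
\begin{gather*}
R^2(\dot k+k^2)\to\tfrac14I,\qquad q^{\rm loc}=-\frac{1+o(1)}{2\ln t},\\
\Omega_M^{\rm loc}=\frac23-\frac{5+o(1)}{3\ln t},\qquad
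\Omega_\Lambda^{\rm loc}=\frac13-\frac{1+o(1)}{3\ln t},\\
\rho/\bar\rho-1=O\big((\ln t)^{-2+\delta}\big)\quad\text{for every }\delta>0 .
\end{gather*}
Moreover $\|Z\|=O(1/\ln t)$, and $\gamma_\infty$ is isometric to
$\bar\gamma$. Among the laws $\lambda=\beta/t^2$ with $\beta\ge0$, the value
$\beta=1$ is the only one for which all sufficiently small data both reach
the critical density and homogenize.
\end{theorem}

For these universes the five problems of the Introduction are answered with
the coefficient proposed in \cite{Maj}. (i) From some time on, neighbouring
particles accelerate away from each other at every point and in every
direction. (ii) The total density parameter tends to one although space is
not flat. (iii) The ratio of matter to vacuum tends to $2$ for an open set of
data. (iv) No caustic forms. (v) The rescaled metric loses its
inhomogeneities altogether.

Two conclusions of \cite{Maj} have to be changed. First, the limiting matter
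fraction is $2/3$, and the acceleration is weak. The values $\Omega_M=1/3$
and $q=-1/2$ are the stable limits for $\beta=8$, where inhomogeneities can
freeze. Second, the field does not promote structure formation in this
regime, since the density contrast decays.

The theorems concern small perturbations on compact hyperbolic slices. The
dust is irrotational because the field equation requires it, whereas the
constant-$\lambda$ results \cite{HS,Fr17,FOW} allow rotation. We have not
included radiation, fitted observations, or explained the absence of a large
constant vacuum energy. Within these limits, the cosmic quaternionic field
does accelerate and homogenize the universe at the same time.

\end{document}
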